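# Steenrod operations at every prime and the Cartan–Serre theorem in homotopy type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ljungström and Wärn proved the defining properties of the Steenrod squares in homotopy type theory. They asked whether the odd-primary reduced powers can be defined there, whether the squares generate all operations, and whether the known relations are complete. We answer all three questions affirmatively, the last two at every prime. The proofs are constructive and uniform in the prime. The main new device is an unordered cup product indexed by an arbitrary finite set. It is characterised by equivariance under scalars, which avoids the coherence problem posed by unordered joins and smash products.

## 1. Introduction

We work in the homotopy type theory (HoTT) of [HoTT], without excluded middle, choice, or Whitehead's principle for untruncated types. Throughout, $p$ is a prime, $\mathbb F=\mathbb Z/p$, $K_n=K(\mathbb F,n)$, and $H^n(Y)=\|Y\to K_n\|_0$. The prime, the degrees and the sizes of finite sets are variables of the theory. An equation between points or functions means that an identification is constructed.

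### Previous results

For topological spaces, the Steenrod operations and the cohomology of $K_n$ are classical [SE, Ad, Se, Ca]. The usual constructions use equivariant cochains or coherent permutation actions on smash powers, which are not directly available in HoTT. Brunerie [Br] defined the squares in HoTT, and the best previous result about them is the following.

**Theorem (Ljungström–Wärn [LW, Theorem 1]).** *For $p=2$ there are pointed maps $\mathrm{Sq}^i:K_n\to K_{n+i}$ that commute with looping. They satisfy $\mathrm{Sq}^0=\mathrm{id}$, $\mathrm{Sq}^nx=x^2$, $\mathrm{Sq}^ix=0$ for $i>n$, the Cartan formula, and the Adem relations*
$$\mathrm{Sq}^a\mathrm{Sq}^b=\sum_{0\le j\le a/2}\binom{b-j-1}{a-2j}\mathrm{Sq}^{a+b-j}\mathrm{Sq}^j\qquad(a<2b).$$

Their concluding section poses the three questions in the abstract. For odd $p$, they note that it is unclear how even to define the operations without meeting the problem of infinite objects.

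Other related results in HoTT include the mod 2 cohomology of $K_1$ [LM], the Serre spectral sequence [vD], and the Serre finiteness theorem of Barton and Campion, formalised in [BLMM]. Kryazhev [Kr] recently proved that the spectral sequence is multiplicative and applied this to several classifying spaces and loop spaces of spheres. To my knowledge, the three questions have remained open.

### New results

Call a family of pointed maps $\theta:K_n\to K_{n+d}$, for $n\ge0$, *stable* if $\Omega\theta=(-1)^d\theta$ under the equivalences $\Omega K_{n+1}\simeq K_n$.

**Theorem A (reduced powers).** *Let $p$ be odd. There are stable families $\beta:K_n\to K_{n+1}$ and $P^i:K_n\to K_{n+2i(p-1)}$ with the following properties.*

1. *$\beta\beta=0$ and $\beta(xy)=\beta(x)y+(-1)^{|x|}x\beta(y)$.*
2. *$P^0=\mathrm{id}$. Also $P^ix=x^p$ if $|x|=2i$, and $P^ix=0$ if $|x|<2i$.*
3. *$P^k(xy)=\sum_{i+j=k}P^i(x)P^j(y)$.*
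4. *With sums over $0\le j\le a/p$, we have for $a<pb$*
$$P^aP^b=\sum_j(-1)^{a+j}\binom{(p-1)(b-j)-1}{a-pj}P^{a+b-j}P^j,$$
*and for $a\le pb$*
$$P^a\beta P^b=\sum_j(-1)^{a+j}\left[\binom{(p-1)(b-j)}{a-pj}\beta P^{a+b-j}P^j-\binom{(p-1)(b-j)-1}{a-pj-1}P^{a+b-j}\beta P^j\right].$$

To treat all primes together, put $\mathrm{St}^k=\mathrm{Sq}^k$ if $p=2$. If $p$ is odd, put $\mathrm{St}^{2s+\varepsilon}=\beta^\varepsilon P^s$ for $\varepsilon\in\{0,1\}$. Let $q(k)$ be the degree of $\mathrm{St}^k$. For a sequence $I=(k_1,\dots,k_r)$ of positive integers, put
$$\mathrm{St}^I=\mathrm{St}^{k_1}\cdots\mathrm{St}^{k_r},\qquad |I|=\sum_i q(k_i),\qquad \mathrm{ex}(I)=k_1-\sum_{i\ge2}q(k_i),$$
with $\mathrm{ex}(\emptyset)=0$. Call $I$ *admissible* if $k_i\ge k_{i+1}+q(k_{i+1})$ for all $i<r$.

Let $\mathcal G_n$ consist of the admissible $I$ with $\mathrm{ex}(I)<n$ and, if $p$ is odd, also those with $\mathrm{ex}(I)=n$ and $k_1$ odd. Let $U_n$ be the free graded-commutative $\mathbb F$-algebra on symbols $x_I$ of degree $n+|I|$, for $I\in\mathcal G_n$. For $p=2$ this means the polynomial algebra. Write $\iota$ for the class of the identity of $K_n$.

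**Theorem B (Cartan–Serre theorem in HoTT).** *For every prime $p$ and every $n\ge1$, the map $U_n\to H^*(K_n)$ given by $x_I\mapsto\mathrm{St}^I\iota$ is an isomorphism. Consequently there is an equivalence*
$$\prod_y K_{m-|y|}\simeq(K_n\to K_m),\qquad (b_y)\mapsto\sum_y b_y\,y,$$
*where $y$ ranges over the monomial basis of $U_n$ in degrees at most $m$.*

A *stable operation* of degree $d$ is a sequence of classes $\theta_n\in\|K_n\to_*K_{n+d}\|_0$ with $\Omega\theta_{n+1}=(-1)^d\theta_n$.

**Theorem C (completeness of the relations).** *For every prime $p$, the admissible $\mathrm{St}^I$ form a basis of the algebra of stable operations. For $p=2$, this algebra is presented by the $\mathrm{Sq}^i$ subject to $\mathrm{Sq}^0=1$ and the Adem relations. For odd $p$, it is presented by $\beta$ and the $P^i$ subject to $P^0=1$, $\beta^2=0$ and the Adem relations.*

The construction rests on the next theorem. A *finite set* is a type merely equivalent to some $\mathrm{Fin}\,k$.

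**Theorem D (unordered cup products).** *Let $R$ be a commutative ring. Assume that all degrees below are even, or that $2=0$ in $R$. For every finite set $X$ and every $n:X\to\mathbb N$ there is a map*
$$\mu_X:\prod_{i:X}K(R,n_i)\to K\Big(R,\sum_i n_i\Big)$$
*with the following properties.*

- *(a) $\mu_{\mathrm{Fin}\,k}$ is the iterated cup product.*
- *(b) For every family of finite sets $Y_i$ over $X$, we have $\mu_X\big(i\mapsto\mu_{Y_i}(a(i,-))\big)=\mu_{\sum_iY_i}(a)$.*
- *(c) $\mu_X(0)=0$ if $X$ is merely inhabited.*

For $R=\mathbb Z/2$ and two-element sets, (b) gives an interchange law of the kind that forms the technical core of [LW].

As with the theorem of [LW], what is new in Theorems A–C is that they are proved in HoTT. We do not construct unordered joins of arbitrary finite families, and the proofs have not been machine-checked.

## 2. Preliminaries

We use long exact sequences, Freudenthal's theorem and Whitehead's theorem for truncated types [HoTT, Chapter 8], together with the following known facts.

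**(F1)** [LF, BDR] The type $K(G,n)$ is a pointed $(n-1)$-connected $n$-type, functorial and additive in homomorphisms of abelian groups. There is an equivalence $\sigma:K(G,n)\simeq\Omega K(G,n+1)$ carrying addition to path composition. For $n\ge1$, pointed maps $K(G,n)\to_*K(G',n)$ correspond to homomorphisms $G\to G'$.

**(F2)** [BDR] If $Y$ is pointed and $(n-1)$-connected and $Z$ is a pointed $(n+r)$-type, with $r\ge-1$, then $Y\to_*Z$ is an $r$-type. For $r=-1$ it is therefore contractible.

**(F3)** [LM] There are natural cup products $K(G,m)\to_*K(G',n)\to_*K(G\otimes G',m+n)$. They commute with looping in the left variable. For a commutative ring they satisfy the laws of a graded-commutative ring.

**(F4)** [LW, §III] If $Z$ is a loop space, then $(Y\to Z)\simeq Z\times(Y\to_*Z)$. Applying this one variable at a time, the forgetful map
$$(Y_1\to_*\cdots\to_*Y_k\to_*Z)\longrightarrow(Y_1\times\dots\times Y_k\to Z)$$
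has a retraction.

**(F5)** The Gysin sequence [LM] of $S^1\to1\to K(\mathbb Z,2)$ gives $H^*(K(\mathbb Z,2))=\mathbb F[c]$, where $c$ is the reduction of the fundamental class. For $p=2$, we have $H^*(K_1)=\mathbb F[u]$ with $u=\iota$ [LM].

A *basis* of a type $Y$ is a family of maps $y_j:Y\to K_{d_j}$, finitely many in each degree, whose classes form a basis of $H^*(Y)$.

**Lemma 1.** *Given a basis of $Y$, the map*
$$\prod_{d_j\le n}K_{n-d_j}\to(Y\to K_n),\qquad(b_j)\mapsto\sum_j b_jy_j,$$
*is an equivalence.*

*Proof.* By (F3), the induced map on $\pi_k$ at $0$ is the isomorphism $\bigoplus_{d_j=n-k}\mathbb F\to H^{n-k}(Y)$ given by the basis. The map is additive, so translation handles the other base points. Both sides are $n$-types, so Whitehead's theorem applies. ∎

We call an application of Lemma 1 *comparing coefficients*. It has two further consequences.

- **Künneth.** Mapping any type $Z$ into the equivalence gives $H^*(Z\times Y)\cong H^*(Z)\otimes H^*(Y)$. For pointed $Z$, it likewise gives $\tilde H^*(Z\wedge Y_+)\cong\tilde H^*(Z)\otimes H^*(Y)$.
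- **Leray–Hirsch.** Consider a family over a pointed connected type $B$, and maps $y_j$ on its total space that restrict to a basis of the fibre at the base point. Being an equivalence is a proposition, so Lemma 1 holds on every fibre. Taking sections shows that the cohomology of the total space is free over $H^*(B)$ on the $y_j$.

The circle has the basis $1,e$, where $e:S^1\to_*K_1$ sends the loop to $\sigma(1)$. By (F3), the map $t\mapsto e(t)x$ represents the loop $\sigma(x)$. Hence, as in [LW], and using (F4), a family $\theta$ of degree $d$ is stable if and only if
$$\theta(e(t)x)=(-1)^d\,e(t)\,\theta(x)\quad\text{for all }t,x.\tag{1}$$
Stable families are additive, because loop maps preserve path composition.

## 3. Unordered cup products

In [Br, LW], the cup product is characterised by being pointed in each variable. For unordered variables, this condition involves coherences indexed by all subsets of $X$. We replace it by equivariance under scalars in each variable, which is expressed by a single dependent product.

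Call a commutative ring $R$ *good* if it is equipped with a unit $\lambda$ such that $\lambda-1$ is also a unit. For odd $p$, the field $\mathbb F$ is good, with $\lambda=-1$. Assume for now that $R$ is good.

Let $\mathcal L$ be the type of $R$-modules merely isomorphic to $R$. By univalence it is connected, and we point it by $R$. It lies in a higher universe, which is harmless here. The next lemma is a synthetic form of the "centre kills" argument of group cohomology.

**Lemma 2.** *For every $R$-module $M$ and every $N$, the type $\prod_{L:\mathcal L}K(M\otimes L,N)$ is contractible.*

*Proof.* Let $s$ be a section and let $L:\mathcal L$. Multiplication by $\lambda$ gives a loop at $L$, and transport along this loop is multiplication by $\lambda$. Applying $s$ to the loop gives $\lambda s(L)=s(L)$. Hence $(\lambda-1)s(L)=0$, and so $s(L)=0$. This identification is constructed uniformly in $s$ and $L$, so it is a contraction. ∎

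For a finite set $X$ and $L:X\to\mathcal L$, let $\bigotimes L$ be the free $R$-module on $\prod_iL_i$ modulo multilinearity. This set-level construction needs no ordering of $X$, and the result lies in $\mathcal L$. Fix $n:X\to\mathbb N$, put $N=\sum_in_i$, and define
$$S_X(M)=\prod_{L:X\to\mathcal L}\Big(\prod_{i:X}K(L_i,n_i)\to K\big(M\otimes\textstyle\bigotimes L,\,N\big)\Big).$$
Evaluation at the constant family $R$ gives a map
$$r:S_X(M)\to\Big(\prod_iK(R,n_i)\to K(M,N)\Big).$$

**Lemma 3.** *The type $S_X(M)$ is a set, and an element $s$ is determined by the cohomology class of $r(s)$.*

*Proof.* The claim is a proposition, so we may assume $X=\{1,\dots,k\}$. Define
$$Z_k(L)=K\big(M\otimes\textstyle\bigotimes L,N\big),\qquad Z_{i-1}(L)=\big(K(L_i,n_i)\to_*Z_i(L)\big),$$
$$T_i(L)=\Big(\prod_{j\le i}K(L_j,n_j)\to Z_i(L)\Big).$$
Setting the $i$th variable to $0$ gives a fibre sequence
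$$T_{i-1}(L)\to T_i(L)\to\Big(\prod_{j<i}K(L_j,n_j)\to Z_i(L)\Big).$$

Apply $\prod_L$ to this sequence. In the third term, $L_i$ occurs only in the innermost codomain $Z_k(L)$. Dependent products commute with function types and pointed function types, so $\prod_{L_i}$ can be moved inside to that codomain. By Lemma 2, the third term is then contractible. Hence the forgetful map
$$\prod_LT_0(L)\to\prod_LT_k(L)=S_X(M)$$
is an equivalence.

Each $T_0(L)\simeq Z_0(L)$ is a set, by $k$ applications of (F2). So $S_X(M)$ is a set. Since $\mathcal L^k$ is connected, a section of $T_0$ is determined by its value at the base point. By (F4), that value is determined by the class of its underlying function. ∎

**Proof of Theorem D.**

*Step 1: good rings.* Let $c_X\in H^N(\prod_iK(R,n_i);R)$ be the product of the classes of the projections. These classes commute in the cohomology ring, which is a set, so $c_X$ is defined without ordering $X$.

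By Lemma 3, the type of $s:S_X(R)$ with $[r(s)]=c_X$ is a proposition. To inhabit it we may therefore assume $X=\mathrm{Fin}\,k$. In that case, take the iterated cup product with coefficients $L_1,\dots,L_k$, followed by the projection from $\otimes_{\mathbb Z}$ to $\otimes_R$. Call the unique element $\tilde\mu_X$, and put $\mu_X=r(\tilde\mu_X)$. Then (a) holds by uniqueness.

For (b), take a family of modules $L_{ij}$ in $\mathcal L$ indexed by $\sum_iY_i$. First apply $\tilde\mu_{Y_i}$ for each $i$. Then apply $\tilde\mu_X$ at the family $i\mapsto\bigotimes_jL_{ij}$. Through the isomorphism $\bigotimes_i\bigotimes_jL_{ij}\cong\bigotimes_{(i,j)}L_{ij}$, this defines an element $s$ of $S_{\sum_iY_i}(R)$. The function $r(s)$ is the left side of (b), and its class is $c_{\sum_iY_i}$. Hence $s=\tilde\mu_{\sum_iY_i}$, and applying $r$ gives (b).

For (c), the type $\prod_{L:X\to\mathcal L}K(\bigotimes L,N)$ is contractible. Indeed, this is a proposition, and it follows from Lemma 2 once $X$ is enumerated. So the section $L\mapsto\tilde\mu_X(L,0)$ is zero.

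*Step 2: change of rings.* Let $f:R\to R'$ be any ring homomorphism between good rings. We obtain two elements of $S_X(R')$, by extending scalars after applying $\tilde\mu^R$, or before applying $\tilde\mu^{R'}$. Their images under $r$ are $f\mu^R$ and $\mu^{R'}f$. These have the same class, so Lemma 3 gives $f\mu^R=\mu^{R'}f$.

*Step 3: arbitrary rings.* The ring $R_1=R[\lambda]/(\lambda^2-\lambda+1)$ is good, since $\lambda(1-\lambda)=1$. The inclusion $\eta:R\to R_1$ has an $R$-linear retraction $\rho$. Put $z=\mu^{R_1}_X(\eta a)$ and define $\mu_X^R(a)=\rho z$.

Let $f_1,f_2:R_1\to R_1\otimes_RR_1$ be the two inclusions. Since $f_1\eta=f_2\eta$, Step 2 gives $f_1z=f_2z$. Applying $\rho\otimes\mathrm{id}$ gives $\eta\rho z=z$. Thus $\eta\mu^R=\mu^{R_1}\eta$. As $\eta$ has a retraction, properties (a)–(c) descend from $R_1$ to $R$. ∎

## 4. The Bockstein

In this section and the next, $p$ is odd. In particular, elements of odd degree square to zero.

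The exact sequence $0\to\mathbb Z\to\mathbb Z\to\mathbb F\to0$ gives fibre sequences of Eilenberg–MacLane spaces, with connecting maps $\delta:K_n\to K(\mathbb Z,n+1)$. The fibre of $\delta$ is the reduction map $\mathrm{red}:K(\mathbb Z,n)\to K_n$. Each fibre sequence is the looping of the next, so $\Omega\delta=\pm\delta$. Choose the signs of the maps $\delta$ recursively so that $\beta=\mathrm{red}\circ\delta$ is stable. Since $\delta\circ\mathrm{red}=0$, we have $\beta\beta=0$, and $\beta$ vanishes on $K_0$. By (1), it follows that $\beta(e(t))=0$.

On $K_1$, put $u=\mathrm{id}$ and $v=\beta u$. The fibre of $\delta:K_1\to K(\mathbb Z,2)$ is a circle, on which $u$ restricts to $\pm e$. By Leray–Hirsch and (F5),
$$\text{the maps }v^k\text{ and }uv^k\ (k\ge0)\text{ form a basis of }K_1.\tag{2}$$

**Lemma 4.** *For $x:K_m$ and $y:K_n$, the element $\partial(x,y)=\beta(xy)-\beta(x)y-(-1)^mx\beta(y)$ is zero.*

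*Proof.* Graded commutativity and (1) give
$$\partial(y,x)=\pm\partial(x,y),\qquad\partial(e(t)x,y)=-e(t)\,\partial(x,y).\tag{3}$$
We induct on $m+n$. If $m=0$ or $n=0$, the claim follows from additivity and the vanishing of $\beta$ on $K_0$.

Suppose $m=n=1$. Expand $\partial$, using Lemma 1, in the monomials of degree at most 3 in $u_1,v_1,u_2,v_2$. By (3), its restriction to $S^1\times K_1$ vanishes. Hence the coefficients of the monomials not containing $v_1$ vanish. The same holds for $v_2$. No monomial of degree at most 3 contains both, so $\partial=0$.

By symmetry, it remains to treat $m\ge2$. As a sum of bipointed maps, $\partial$ is a pointed map from $K_m$ to $Z=(K_n\to_*K_{m+n+1})$. By (F2), $Z$ is an $(m+1)$-type. By Freudenthal's theorem, the map $\Sigma K_{m-1}\to K_m$ of $(m-1)$-connected types is an isomorphism on $\pi_m$, and hence is $m$-connected. By [HoTT, Lemma 8.6.1], restriction along it is an embedding
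$$(K_m\to_*Z)\to(K_{m-1}\to_*S^1\to_*Z).$$
The image of $\partial$ has underlying function $(x,t,y)\mapsto\partial(e(t)x,y)$, which is zero by (3) and induction. By (F4) the image itself is zero, so $\partial=0$. ∎

This proves Theorem A(1).

## 5. The reduced powers

We follow Steenrod's method of expanding an equivariant power, as [Br, LW] do for $p=2$. For $z:K_1$, the type $(z=0)$ is a finite set with $p$ elements. For $x:K_{2m}$, define
$$D(x,z)=\mu_{(z=0)}(\_\mapsto x):K_{2mp}.$$
This satisfies the following identities.

- **(D1)** $D(0,z)=0$ and $D(x,0)=x^p$. These follow from Theorem D(c) and (a).
- **(D2)** $D(xy,z)=D(x,z)D(y,z)$. Apply Theorem D(a) and (b) to $X\times\mathrm{Fin}\,2\simeq\mathrm{Fin}\,2\times X$, where $X=(z=0)$. By univalence, $\mu$ is invariant under equivalences of index sets.
- **(D3)** $D(x,gz)=D(x,z)$ for $g\in\mathbb F^\times$. Indeed, multiplication by $g$ induces an equivalence $(z=0)\simeq(gz=0)$.
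- **(D4)** $D(\beta z,z)=0$. Each element of $(z=0)$ gives an identification $\beta z=0$. So the constant family $\beta z$ on $(z=0)$ equals the zero family, and (D1) applies. This argument is adapted from [LW].

**Even degrees.** By (2) and Lemma 1, we may write
$$D(x,-)=\sum_kA_k(x)v^k+\sum_kB_k(x)uv^k.$$
By (D1), each $A_k$ is pointed. By (D3), $g^kA_k=A_k$ for all $g\in\mathbb F^\times$, so $A_k=0$ unless $p-1$ divides $k$. The map $A_{(p-1)j}$ takes values in $K_{2m+2(m-j)(p-1)}$, so it vanishes for $j>m$ by (F2).

On $K_{2m}$, define $P^i=(-1)^{m-i}A_{(p-1)(m-i)}$ for $i\le m$, and $P^i=0$ for $i>m$. With $w=-v^{p-1}$, we then have
$$D(x,-)=\sum_{i=0}^mP^i(x)\,w^{m-i}+\sum_kB_k(x)uv^k.\tag{4}$$
Evaluating at $z=0$ gives $P^mx=x^p$. Substituting (4) into (D2), using $u^2=0$, and comparing coefficients gives the Cartan formula in even degrees.

By (F1), $P^0$ on $K_2$ is multiplication by some $\kappa\in\mathbb F$. Every class of odd degree in $H^*(K_1)$ is a multiple of $u$, so $B_k(v)u=0$ in cohomology. Thus (D4) and (4) give
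$$0=\kappa vw+v^p=(1-\kappa)v^p$$
in $H^{2p}(K_1)$, and so $\kappa=1$. Writing $P=\sum_iP^i$, with equations read degree by degree, we have shown that
$$P(c)=c+c^p\qquad\text{for all }c:K_2.\tag{5}$$

**Odd degrees and stability.** Let $x$ have odd degree. The function $t\mapsto P^i(e(t)x)$ vanishes at the base point of $S^1$. By Lemma 1 it has the form $t\mapsto e(t)b$, and we define $P^ix=b$. These maps are pointed, and (1) holds for odd $x$ by definition.

Now let $x$ have even degree, and put $c=e(t')e(t)$. Then $c^p=0$, so (5) and the Cartan formula in even degrees give
$$e(t')P(e(t)x)=P(cx)=e(t')e(t)P(x).$$
Comparing coefficients in $t'$ proves (1) for even $x$. Thus each $P^i$ is stable.

If the Cartan formula holds for the pairs $(e(t)x,y)$, then
$$e(t)P(xy)=P(e(t)x)P(y)=e(t)P(x)P(y),$$
so it holds for $(x,y)$. This gives the case of odd $x$ and even $y$. Commutativity gives the case of even $x$ and odd $y$. A second application gives the case where both are odd.

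On each $K_n$ with $n\ge1$, the map $P^0$ is multiplication by a scalar. By stability these scalars all equal $\kappa=1$, and $P^0$ is also the identity on $K_0$. Finally, let $|x|=2m-1$. Then $P^i(e(t)x)=0$ for $i>m$, and $P^m(e(t)x)=(e(t)x)^p=0$. So $P^ix=0$ for $i\ge m$.

This proves Theorem A(2) and A(3). We prove A(4) in Section 8, and do not use it before then.

## 6. Injectivity in Theorem B

Now $p$ is any prime. For $p=2$ we use the squares of [LW].

### Admissible sequences

Let $\mathcal B_n$ be the set of admissible $I$ with $\mathrm{ex}(I)\le n$. Directly from the definitions, for $k\ge1$,
$$(k,J)\text{ is admissible}\iff J\text{ is admissible and }\mathrm{ex}(J)\le k-|J|=\mathrm{ex}(k,J).\tag{6}$$
In particular, $\mathcal B_0=\{\emptyset\}$.

We have $\mathrm{St}^ky=0$ whenever $k>|y|$; for odd $p$ this uses $\beta(y^p)=0$. Hence $\mathrm{St}^I$ vanishes in degree $n$ if $\mathrm{ex}(I)>n$.

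Let $n\ge1$. By (6), the elements of $\mathcal B_n\setminus\mathcal G_n$ are exactly the sequences $I=(n+|J|,J)$ with $J\in\mathcal B_n$, where either $p=2$ or $n+|J|$ is even. For these, $\mathrm{St}^Ix=(\mathrm{St}^Jx)^p$ when $|x|=n$, and we recursively put $x_I=x_J^p\in U_n$. The elements $x_I$, for $I\in\mathcal B_n$, then list without repetition the exterior generators of $U_n$ and the $p^j$-th powers ($j\ge0$) of its polynomial generators.

Give $U_n$ the multiplicative coproduct $\Delta$ for which the generators are primitive. Then
$$\text{the }x_I\ (I\in\mathcal B_n)\text{ form a basis of the primitive elements of }U_n.\tag{7}$$
To see this, note that $\Delta$ preserves the grading by exponent vectors, so it suffices to consider monomials. A monomial involving two different generators is not primitive. A power $x^k$ of a polynomial generator is primitive exactly when $k$ is a power of $p$.

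### Test classes

Following Serre and Cartan, we evaluate operations on products of copies of $K_1$. Put $W_r=H^*(K_1^r)$. For odd $p$ this is $\Lambda[u_1,\dots,u_r]\otimes\mathbb F[v_1,\dots,v_r]$, with
$$\beta u_i=v_i,\qquad\beta v_i=0,\qquad Pu_i=u_i,\qquad Pv_i=v_i+v_i^p.\tag{8}$$
For $p=2$ it is $\mathbb F[u_1,\dots,u_r]$, and we put $v_i=u_i^2$.

A *test class* is a product $z_1\cdots z_r\in W_r$, with $r\ge0$ and $z_i\in\{u_i,v_i\}$. There are finitely many in each degree, so all the case distinctions below are decidable.

**Lemma 5.** *Let $\theta=\sum_{I\in\mathcal B_n}c_I\mathrm{St}^I$ be homogeneous. If $\theta$ kills every test class of degree $n$, then all $c_I$ are zero.*

*Proof.* We induct on $n$ and, for fixed $n$, on the degree of $\theta$. For $n=0$, evaluate at the test class $1$.

Let $n\ge1$, and let $x$ be a test class of degree $n-1$. For a new variable $u$ we have $\theta(ux)=0$. Restricting along $e$ and using (1) gives $\theta x=0$. The terms of excess $n$ vanish on $x$, so by induction $c_I=0$ whenever $\mathrm{ex}(I)<n$.

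The remaining sequences have the form $(k,J)$ with $J\in\mathcal B_n$ and $k=n+|J|$. They all have the same $k$, since $k+q(k)=n+\deg\theta$ and $k+q(k)$ is strictly increasing in $k$. Thus $\theta=\mathrm{St}^k\theta'$, where $\theta'=\sum_Jc_{(k,J)}\mathrm{St}^J$ has smaller degree.

Suppose some coefficient is nonzero. By induction, there is a test class $x$ of degree $n$ with $y=\theta'x\ne0$. Note that $|y|=k$. If $p=2$, then $\theta x=y^2\ne0$, a contradiction.

Let $p$ be odd. Choose $x$, and a monomial of $\theta'x$, so that the monomial has as few factors $u_i$ as possible. We claim that it has at most one.

By (8), every monomial of $\theta'x$ has the form $w_1\cdots w_r$, where each $w_i$ is $u_i$ or some $v_i^{p^j}$. Moreover, $w_i=u_i$ is possible only if $z_i=u_i$. Suppose that our monomial has two factors $u_i$. After permuting variables, it is $u_1u_2m$ and $x=u_1u_2x'$, where $m$ and $x'$ involve only indices greater than 2. Restricting along $e\times e$ shows that $m$ occurs in $\theta'x'$. For a new variable $v$, (8) gives
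$$\theta'(vx')\equiv v\,\theta'x'\pmod{v^2}.$$
So $vm$ occurs in $\theta'(vx')$. Since $vx'$ is a test class of degree $n$, this contradicts minimality and proves the claim.

Write $k=2s+\varepsilon$. By (8) and A(2), $P^s$ kills every monomial of $y$ with two or more factors $u_i$. There are two cases.

- If $\varepsilon=0$, let $f\ne0$ be the part of $y$ with no factor $u_i$. Then $\theta x=f^p\ne0$.
- If $\varepsilon=1$, let $\sum_iu_if_i\ne0$ be the part of $y$ with exactly one such factor. Then $\theta x=\sum_iv_if_i^p$. Reducing exponents modulo $p$ shows that different summands share no monomial, so $\theta x\ne0$.

Both cases contradict the hypothesis. ∎

For $x\in W_r$ of degree $n\ge1$, let $\mathrm{ev}_x:U_n\to W_r$ be the algebra map $x_I\mapsto\mathrm{St}^Ix$. It factors through $H^*(K_n)$. The next proof uses the standard reduction to primitive elements [MM].

**Lemma 6.** *For all $n\ge1$ and $N$, one can construct $r$ and $x\in W_r$ of degree $n$ such that $\mathrm{ev}_x$ is injective in degrees at most $N$. In particular, $U_n\to H^*(K_n)$ is injective.*

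*Proof.* For $N=0$, take $x=0$. Given $x$ for $N-1$, let $x'$ be the sum of two copies of $x$ and one copy of each test class of degree $n$, all in disjoint sets of variables.

Let $y$ be homogeneous of degree at most $N$, with $\mathrm{ev}_{x'}y=0$. By additivity, evaluation at the sum of the two copies of $x$ is $(\mathrm{ev}_x\otimes\mathrm{ev}_x)\Delta$. Setting groups of variables to zero therefore gives
$$\mathrm{ev}_xy=0,\qquad(\mathrm{ev}_x\otimes\mathrm{ev}_x)\Delta y=0,\qquad\mathrm{ev}_ty=0$$
for every test class $t$ of degree $n$.

If $|y|<N$, the first equation gives $y=0$. If $|y|=N$, the second shows that the components of $\Delta y$ of bidegree $(i,N-i)$ vanish for $0<i<N$. So $y$ is primitive. By (7), the third equation and Lemma 5, we get $y=0$. ∎

## 7. A dimension bound and the proof of Theorem B

Classically, the bound below follows from the Rothenberg–Steenrod spectral sequence [RS]. We give a direct proof by dimension shifting, which needs no simplicial objects.

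Let $B$ be a pointed connected type such that $G=\Omega B$ is connected and has a basis. Path composition makes $C=H^*(G)$ a coalgebra with $C^0=\mathbb F$. Let $A=C^\vee$ be its graded dual algebra. For a nonnegatively graded, degreewise finite right $C$-comodule $M$, put
$$\tau_k(M)=\sum_{s+t=k}\dim\mathrm{Tor}^A_{s,t}(M^\vee,\mathbb F).$$
In each bidegree these groups are computed by finite linear algebra over $\mathbb F$, so their usual properties hold constructively.

**Proposition 7.** *The group $H^k(B)$ is finite, and $\dim H^k(B)\le\tau_k(\mathbb F)$.*

*Proof.* For a family $E$ of pointed types over $B$, put
$$M(E)=\tilde H^*(E(*)),\qquad h^k(E)=\Big\|\prod_{b:B}\big(E(b)\to_*K_k\big)\Big\|_0,$$
with $h^k=0$ for $k<0$.

Transport gives a pointed map $E(*)\wedge G_+\to E(*)$. By Künneth, this gives a coaction $\psi:M(E)\to M(E)\otimes C$, natural in $E$. The comodule laws follow from functoriality of transport. By (F3), the suspension isomorphism is a comodule map.

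We prove that if $M=M(E)$ is degreewise finite, then $h^k(E)$ is finite of dimension at most $\tau_k(M)$. The proposition is the case of the constant family $S^0$.

*A cofibre sequence.* Put $E^{\mathrm{fr}}(b)=E(*)\wedge(*=b)_+$, and let $E'(b)$ be the cofibre of the transport map $E^{\mathrm{fr}}(b)\to E(b)$. Path induction gives $h^k(E^{\mathrm{fr}})\cong M^k$. Since $\prod_b$ preserves fibre sequences, we obtain an exact sequence
$$h^{k-1}(E)\xrightarrow{\rho_{k-1}}M^{k-1}\to h^k(E')\to h^k(E)\xrightarrow{\rho_k}M^k\to h^{k+1}(E'),\tag{9}$$
where $\rho$ is restriction to the fibre at the base point. A section is invariant under transport, so the image of $\rho_k$ lies in $\{m\in M^k:\psi m=m\otimes1\}$. Let $\nu_k$ be the dimension of this subspace.

Transport in $E^{\mathrm{fr}}$ is path composition. Hence $M(E^{\mathrm{fr}})=M\otimes C$, with coaction $\mathrm{id}\otimes\Delta$, and the map $M\to M(E^{\mathrm{fr}})$ is $\psi$. This map is split injective by the counit law. The connecting homomorphism for the fibres is induced by the map of families $E'\to\Sigma E^{\mathrm{fr}}$, so it is a comodule map. Writing $Q=\operatorname{coker}\psi$ and $M'=M(E')$, we obtain a comodule isomorphism
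$$M'^{\,*+1}\cong Q^*.$$
As a vector space, $Q\cong M\otimes C^{>0}$. So $M'$ is degreewise finite, and if $M$ vanishes below degree $c$, then $M'$ vanishes below degree $c+2$.

*The algebraic recursion.* In the exact sequence
$$0\to Q^\vee\to M^\vee\otimes A\to M^\vee\to0,$$
the middle module is free. Thus $\mathrm{Tor}_{s+1}(M^\vee)\cong\mathrm{Tor}_s(Q^\vee)$ for $s\ge1$, and the sequence
$$0\to\mathrm{Tor}_1(M^\vee)\to\mathrm{Tor}_0(Q^\vee)\to M^\vee\to\mathrm{Tor}_0(M^\vee)\to0$$
is exact. By duality, $\dim\mathrm{Tor}_{0,k}(M^\vee)=\nu_k$. Since $\tau_k(M')=\tau_{k-1}(Q)$, counting dimensions gives
$$\tau_k(M)=\tau_k(M')+\nu_k+\nu_{k-1}-\dim M^{k-1}.\tag{10}$$

*The induction.* Suppose that $M$ vanishes below degree $c$. We induct on $k-c$, for all $E$ simultaneously.

If $k<c$, then $E(*)\to_*K_k$ is truncated and has trivial homotopy groups, including $\pi_0$. It is therefore contractible. As $B$ is connected, the same holds at every $b$, and so $h^k(E)=0$.

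Otherwise, the inductive hypothesis applies to $h^{k-1}(E)$, $h^k(E')$ and $h^{k+1}(E')$. By (9), $h^k(E)$ is an extension of a kernel by a cokernel of maps between finite groups, so it is finite. Moreover,
$$\dim h^k(E)=\dim h^k(E')+\operatorname{rank}\rho_k+\operatorname{rank}\rho_{k-1}-\dim M^{k-1}.$$
We have $\dim h^k(E')\le\tau_k(M')$ and $\operatorname{rank}\rho_j\le\nu_j$. By (10), the right side is at most $\tau_k(M)$. ∎

**Proof of Theorem B.** We first describe $\mathcal G_{n+1}$ for $n\ge0$. For $p=2$, it equals $\mathcal B_n$. For odd $p$, we claim that
$$\mathcal G_{n+1}=\mathcal B_n\sqcup\{(d+1,J):J\in\mathcal B_n,\ d=n+|J|\text{ is even}\}.\tag{11}$$
By (6), the admissible sequences of excess $n+1$ with odd first entry are the $(d+1,J)$ with $d=n+|J|$ even and $J\in\mathcal B_{n+1}$. Since $\mathrm{ex}(J)\equiv|J|\equiv n\pmod 2$, such a $J$ lies in $\mathcal B_n$. This proves (11). The generator of $U_{n+1}$ indexed by $(d+1,J)$ has degree $(d+1)+q(d+1)=pd+2$.

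We now induct on $n$. The case $n=1$ is (2) or (F5).

Assume the theorem for $n$, and take $B=K_{n+1}$, so that $G\simeq K_n$. The operations are additive, so $C\cong U_n$ as coalgebras. For $J\in\mathcal B_n$, put $d_J=n+|J|$. Put $\ell_J=2$ if $d_J$ is odd, and $\ell_J=p$ if $d_J$ is even. Writing exponents in base $p$ shows that multiplication is a coalgebra isomorphism
$$\bigotimes_{J\in\mathcal B_n}\langle1,x_J,\dots,x_J^{\ell_J-1}\rangle\cong U_n.$$
Only finitely many factors contribute in each degree. Since $j!$ is invertible for $j<p$, dualising gives
$$A\cong\bigotimes_{J\in\mathcal B_n}\mathbb F[a_J]/(a_J^{\ell_J}),\qquad|a_J|=d_J.$$

Over $\mathbb F[a]/(a^\ell)$, the module $\mathbb F$ has a minimal free resolution whose differentials are alternately $a$ and $a^{\ell-1}$. The tensor product of these resolutions is a minimal resolution over $A$. Therefore
$$\sum_k\tau_k(\mathbb F)z^k=\prod_{J\in\mathcal B_n}\frac{1+z^{d_J+1}}{1-z^{\ell_Jd_J+2}}.$$

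If $\ell_J=2$, the factor is $1/(1-z^{d_J+1})$. This is the series of the polynomial generator $x_J$ of $U_{n+1}$. Otherwise $p$ is odd and $d_J$ is even. The factor is then the series of the exterior generator $x_J$ together with the polynomial generator $x_{(d_J+1,J)}$. By the description of $\mathcal G_{n+1}$, the product is the Poincaré series of $U_{n+1}$.

Proposition 7 now shows that $H^k(K_{n+1})$ is finite of dimension at most $\dim U_{n+1}^k$. So the injection of Lemma 6 is an isomorphism. The description of $K_n\to K_m$ follows from Lemma 1. ∎

## 8. The Adem relations and their completeness

**Proof of Theorem A(4).** We first verify the relations on $W_r$, using the generating-function method of Bullett and Macdonald [BM]. Binomial coefficients may have any integer upper entry, and are zero when the lower entry is negative. Put
$$c(a,b,j)=(-1)^{a+j}\binom{(p-1)(b-j)-1}{a-pj}.$$

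*Step 1: a polynomial identity.* Suppose that $g=\sum g_{a,b}s^at^b$, with coefficients in an $\mathbb F$-vector space, is a polynomial in $s+t$ and $s^pt$. We claim that, for all $a,b\ge0$,
$$g_{a,b}=\sum_{0\le j\le a/p}c(a,b,j)\,g_{a+b-j,\,j}.\tag{12}$$

By linearity, assume $g=(s+t)^N(s^pt)^k$ and $a+b=N+(p+1)k$. The substitution $(a,b,j)\mapsto(a-pk,b-k,j-k)$ preserves $c(a,b,j)$. So it suffices to prove
$$\binom Na=\sum_jc(a,b,j)\binom Nj\quad\text{in }\mathbb F$$
for all integers $a,b$ with $a+b=N$.

Negating the upper entry gives $c(a,b,j)=\binom{N-pb-j}{a-pj}$. The right side is therefore the coefficient of $z^a$ in the following element of $\mathbb F[[z]]$:
$$\sum_j\binom Njz^{pj}(1+z)^{N-pb-j}=(1+z^p)^{-b}(1+z+z^p)^N=\sum_i\binom Niz^i(1+z^p)^{a-i}.$$
This coefficient is $\sum_{l\ge0}\binom N{a-pl}\binom{pl}l$. It equals $\binom Na$, because $\binom{pl}l=p\binom{pl-1}{l-1}$ for $l>0$. This proves (12).

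*Step 2: the relations on $W_r$.* Put $P_t=\sum_it^iP^i$. By (8), the ring homomorphism $\Phi=P_sP_t$ fixes each $u_i$, and
$$\Phi(v_i)=v_i+(s+t)v_i^p+s^pt\,v_i^{p^2}.$$
The map $\Psi=(P_s\beta-\beta P_s)P_t$ satisfies
$$\Psi(xy)=\Psi(x)\Phi(y)+(-1)^{|x|}\Phi(x)\Psi(y),\qquad\Psi(u_i)=sv_i^p,\qquad\Psi(v_i)=0.$$
So (12) applies to both $\Phi(x)$ and $\Psi(x)/s$, for every $x\in W_r$. Writing $[P^a,\beta]=P^a\beta-\beta P^a$, we obtain on $W_r$, for all $a,b\ge0$,
$$P^aP^b=\sum_jc(a,b,j)P^{a+b-j}P^j,\qquad[P^a,\beta]P^b=\sum_jc(a-1,b,j)[P^{a+b-j},\beta]P^j.$$
The first identity is the first Adem relation. Composing it with $\beta$ on the left, adding the second identity, and applying Pascal's rule gives the second Adem relation.

*Step 3: the relations on $K_n$.* Let $\theta:K_n\to K_N$ be the difference of the two sides of an Adem relation. By stability, we may assume $n\ge1$. Take $x\in W_r$ as in Lemma 6, and represent it by the corresponding polynomial function $\bar x:K_1^r\to K_n$.

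The ring laws, additivity and A(1)–A(3) are given by identifications. They rewrite $\theta\circ\bar x$ as the polynomial function representing $\theta x$, which is zero by Step 2. So we have an identification $\theta\circ\bar x=0$.

By Theorem B and Lemma 6, the map $\bar x^*:H^k(K_n)\to W_r^k$ is injective for $k\le N$. By Gaussian elimination, choose monomials of $W_r$ in each such degree so that projection onto their coefficients is an isomorphism on $H^k(K_n)$. Lemma 1 then gives a composite
$$(K_n\to K_N)\xrightarrow{-\circ\bar x}(K_1^r\to K_N)\to\prod_{y\text{ chosen}}K_{N-|y|}.$$
It is additive and induces isomorphisms on all homotopy groups. As in Lemma 1, it is an equivalence. It sends $\theta$ to $0$, so $\theta=0$. ∎

**Proof of Theorem C.** Stable operations of negative degree vanish by (F2). Let $n>d\ge0$. Every admissible $I$ of degree $d$ has $\mathrm{ex}(I)\le d<n$, while products of two or more generators of $U_n$ have degree at least $2n$. By Theorem B, the classes $\mathrm{St}^I\iota$, for admissible $I$ with $|I|=d$, therefore form a basis of $H^{n+d}(K_n)$.

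So, for a stable operation $\theta$ of degree $d$, we can write $\theta_n=\sum c_I\mathrm{St}^I$ uniquely. Looping shows that the $c_I$ are independent of $n>d$, and that the same formula holds for all smaller $n$. Hence the admissible $\mathrm{St}^I$ form a basis of the stable operations.

Let $\mathcal A$ be the algebra with the stated presentation. By Theorem A for odd $p$, and by [LW] for $p=2$, it maps to the algebra of stable operations. It remains to show that admissible words span $\mathcal A$. This is the usual rewriting argument [SE]. We check that each inadmissible pair $\mathrm{St}^k\mathrm{St}^l$ is a linear combination of terms $\mathrm{St}^{k'}\mathrm{St}^{l'}$ with $k'>k$ and $l'\ge0$.

For $p=2$, this holds because $j\le a/2<b$ in the Adem relation. For odd $p$, there are two cases.

- The pair is $\beta^\varepsilon P^aP^b$ with $a<pb$. Every term of the first relation has $j<b$, so the first index increases.
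- The pair is $\beta^\varepsilon P^a\beta P^b$ with $a\le pb$. The terms $\beta^{\varepsilon+1}P^{a+b-j}P^j$ vanish if $\varepsilon=1$, and have first index at least $2a+1$ if $\varepsilon=0$. The other terms with nonzero coefficient have $j<b$.

Each rewriting step thus increases the word lexicographically. There are finitely many words in each degree, so the process terminates. The admissible words span $\mathcal A$ and map to a basis, so the map is an isomorphism. ∎

## References

- [Ad] J. Adem, *The relations on Steenrod powers of cohomology classes*, in Algebraic Geometry and Topology, Princeton, 1957.
- [BDR] U. Buchholtz, F. van Doorn, E. Rijke, *Higher groups in homotopy type theory*, LICS 2018.
- [BLMM] R. Barton, A. Ljungström, O. Milner, A. Mörtberg, *A computer formalisation of the Serre finiteness theorem*, LICS 2026.
- [BM] S. R. Bullett, I. G. Macdonald, *On the Adem relations*, Topology 21 (1982).
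- [Br] G. Brunerie, *The Steenrod squares in homotopy type theory*, abstract, TYPES 2017.
- [Ca] H. Cartan, *Sur les groupes d'Eilenberg–Mac Lane II*, Proc. Nat. Acad. Sci. USA 40 (1954).
- [HoTT] The Univalent Foundations Program, *Homotopy Type Theory: Univalent Foundations of Mathematics*, 2013.
- [Kr] A. Kryazhev, *Multiplicativity of the Serre spectral sequence in homotopy type theory*, arXiv:2611.11828.
- [LF] D. Licata, E. Finster, *Eilenberg–MacLane spaces in homotopy type theory*, LICS 2014.
- [LM] A. Ljungström, A. Mörtberg, *Computational synthetic cohomology theory in homotopy type theory*, arXiv:2401.16336.
- [LW] A. Ljungström, D. Wärn, *The Steenrod squares via unordered joins*, LICS 2025, arXiv:2504.08664.
- [MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).
- [RS] M. Rothenberg, N. Steenrod, *The cohomology of classifying spaces of H-spaces*, Bull. Amer. Math. Soc. 71 (1965).
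- [Se] J.-P. Serre, *Cohomologie modulo 2 des complexes d'Eilenberg–MacLane*, Comment. Math. Helv. 27 (1953).
- [SE] N. Steenrod, D. Epstein, *Cohomology Operations*, Ann. of Math. Studies 50, 1962.
- [vD] F. van Doorn, *On the formalization of higher inductive types and synthetic homotopy theory*, PhD thesis, 2018, arXiv:1808.10690.
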